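# Invariant Subspaces at the Soft and Hard Spectral Edges: a Rank-One Argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blower characterized the range of the Airy projection, up to two real parameters, by its invariance under translations and a Schrödinger semigroup. The difficult half of that result is a theorem of Katavolos and Power, proved by means of Beurling's theorem and cocycles of inner functions. This paper gives a short proof of both theorems that uses no complex function theory. For each semigroup of a Weyl pair, and for their diagonal product, the rate at which vectors enter an invariant subspace is a non-negative quadratic form of rank at most one. The third form is the sum of the first two, so these are proportional, and the subspace reduces a linear combination of the generators. The characterization of the Bessel projections at the hard edge also follows.

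## 1. Introduction

The eigenvalues of a large random matrix from a unitary ensemble are described near the ends of the spectrum by orthogonal projections on $L^2=L^2(\mathbf R)$. Tracy and Widom [9, 10] studied the projections with the Airy and Bessel kernels, and Blower [1] showed how to recognise their ranges from the semigroups that leave them invariant. The soft-edge characterization [1, Theorem 5.4] is the result with which that paper's abstract leads, and [1, Theorem 4.4] is its hard-edge companion. Our purpose is to prove these by an elementary argument.

In section 2 we determine the invariant subspaces of the standard Weyl pair; all of the difficulty lies there. Section 3 deduces the soft-edge theorem, and section 4 the hard-edge theorem. No result of [1] or [6] is assumed.

Inner products are linear in the first variable, and subspaces are closed. Let $X$ be multiplication by $x$, let $D=-i\,d/dx$, and write
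$$S_sf(x)=e^{isX}f(x)=e^{isx}f(x),\qquad \tau_tf(x)=e^{-itD}f(x)=f(x-t).$$
The unitary Fourier transform $\mathcal Ff(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$ satisfies
$$\mathcal FS_s=\tau_s\mathcal F,\qquad \mathcal F\tau_t=S_{-t}\mathcal F. \tag{1.1}$$
As usual, we identify the Hardy space of the upper half-plane with $H^2=\mathcal F^*L^2(0,\infty)=\mathcal FL^2(-\infty,0)$. We write $P_+$ and $P_-$ for the projections onto $L^2(0,\infty)$ and $L^2(-\infty,0)$, and $\mathscr S$ for the Schwartz space.

**Definition.** Let $(U_t)$ be a strongly continuous unitary group. A subspace $K$ is *invariant* for $(U_t)$ if $U_tK\subseteq K$ for all $t\ge0$. It is *simply invariant* if in addition $\bigcap_{t\ge0}U_tK=\{0\}$, and *doubly invariant* if $U_tK\subseteq K$ for all real $t$. Two such groups form a *Weyl pair* $(U_s,V_t)$ if $U_sV_t=e^{ist}V_tU_s$ for all real $s,t$. The standard example is $(S_s,\tau_t)$.

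*Earlier proofs.* Katavolos and Power [6] found all the subspaces that are invariant for both $(S_s)$ and $(\tau_t)$, and the converse half of [1, Theorem 5.4] is obtained by quoting their result. Their method is set out again, for a smaller semigroup, by Kastis and Power [5, section 3]. In the main case, Beurling's theorem gives $K=uH^2$ with $u$ unimodular, and the quotients $u(x-t)/u(x)$ form a cocycle of inner functions. One takes the canonical factorization of these functions and eliminates first the Blaschke products and then the singular measures. One then solves functional equations for the remaining exponents and constants, and finally recovers $u$. Every proof known to us follows this route.

*The present argument.* We replace these steps by an observation from linear algebra: if linear functionals satisfy $|\varphi_1|^2+|\varphi_2|^2=|\varphi_3|^2$, then $\varphi_1$ is a multiple of $\varphi_3$. The three functionals come from one lemma, applied to $X$, $-D$ and $X-D$. The only tools are elementary Hilbert space theory, Plancherel's theorem, and uniqueness for Fourier series and transforms of integrable functions.

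The ingredients are classical. The dimension count in Lemma 2.1 is the wandering vector argument of Halmos [2] and of Helson and Lowdenslager (see [3]). Passing from a semigroup to its Cayley transform is standard in Lax–Phillips theory [7]. Lemma 2.2 is a case of Wiener's theorem on doubly invariant subspaces [3], and conjugation by $e^{-i\alpha x^2}$ is used as in [5, 6]. The changes of variable in sections 3 and 4 are those of [1]. The step that appears to be new is to bring in the diagonal semigroup and add the quadratic forms. This step depends upon orthogonal projections, so it does not replace the $L^p$ theory of Kastis [4].

## 2. Rank-one forms and the standard Weyl pair

Let $K$ be a subspace of $L^2$ with orthogonal projection $P$. For a self-adjoint operator $L$ and $f$ in its domain, we define
$$q_L(f)=\frac{d}{dt}\Big|_{t=0}\|Pe^{itL}f\|^2=2\,\mathrm{Re}\,\langle iLf,Pf\rangle. \tag{2.1}$$
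The right-hand side is real-linear in $L$.

**Lemma 2.1.** *Suppose that $L$ is unitarily equivalent to $X$, and that $K$ is invariant for $(e^{itL})$. Then there is a linear functional $\varphi$ on the domain of $L$ such that $q_L(f)=|\varphi(f)|^2$.*

**Proof.** We may assume that $L=X$. The unimodular function
$$b(x)=\frac{x-i}{x+i}=1-2\int_0^\infty e^{-s}e^{isx}\,ds$$
satisfies $bK\subseteq K$, by the integral formula and invariance. Let $N=K\ominus bK$.

We first show that $\dim N\le1$. If $g,h\in N$ and $n\ge1$, then $b^ng\perp h$ and $g\perp b^nh$. Hence $\int b^ng\bar h\,dx=0$ for every integer $n\ne0$. Substitute $e^{i\theta}=b(x)$, so that $d\theta=2\,dx/(1+x^2)$. Then $(1+x^2)g\bar h$ is an integrable function of $\theta$ whose Fourier coefficients vanish for $n\neq 0$, so it is constant. Thus
$$g(x)\overline{h(x)}=\frac{\langle g,h\rangle}{\pi(1+x^2)}\qquad\text{almost everywhere}. \tag{2.2}$$
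Taking $h=g$, we see that each non-zero element of $N$ is non-zero almost everywhere. By (2.2), two such elements cannot be orthogonal.

The projection $P-bP\bar b$ onto $N$ therefore equals $\langle\,\cdot\,,e\rangle e$, where $e$ is a unit vector or zero. For $f$ in the domain of $X$ we have $\bar b\,(x-i)f=(x+i)f$, and so
$$|\langle(x-i)f,e\rangle|^2=\|P(x-i)f\|^2-\|P(x+i)f\|^2=4\,\mathrm{Re}\,\langle iXf,Pf\rangle=2q_X(f).$$
We take $\varphi(f)=\langle(x-i)f,e\rangle/\sqrt2$. $\square$

**Lemma 2.2.** *If $K$ is doubly invariant for $(S_s)$ and invariant for $(\tau_t)$, then $K=L^2(a,\infty)$ for some $a\in[-\infty,\infty]$.*

**Proof.** Let $f\in K$, $g\in K^\perp$ and $t\ge0$. Since $\langle S_s\tau_tf,g\rangle=0$ for all real $s$, the integrable function $f(x-t)\overline{g(x)}$ has zero Fourier transform, and so vanishes almost everywhere. By Tonelli's theorem, $f(y)g(x)=0$ for almost all $(x,y)$ with $y<x$. Hence
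$$\int_{-\infty}^c|f|^2\,dy\int_c^\infty|g|^2\,dx=0\qquad(c\in\mathbf R). \tag{2.3}$$
Let $a$ be the supremum of those $c\in[-\infty,\infty]$ for which $K\subseteq L^2(c,\infty)$; then $K\subseteq L^2(a,\infty)$. For each real $c>a$, some $f\in K$ makes the first factor in (2.3) positive, so every $g\in K^\perp$ vanishes on $(c,\infty)$. Thus $K^\perp\subseteq L^2(-\infty,a)$, which gives the reverse inclusion. $\square$

For real $\alpha$, let $C_\alpha$ be multiplication by $e^{-i\alpha x^2}$. The self-adjoint operator $C_\alpha DC_\alpha^*$ acts on $\mathscr S$ as $D+2\alpha X$, and we denote it by that expression. Its unitary group is
$$e^{-it(D+2\alpha X)}=C_\alpha\tau_tC_\alpha^*=e^{i\alpha t^2}S_{-2\alpha t}\tau_t, \tag{2.4}$$
which preserves $\mathscr S$. For real $\delta$ we write
$$K_{\alpha,\delta}=e^{-i\alpha x^2+i\delta x}H^2=C_\alpha\mathcal F^*L^2(\delta,\infty).$$
For fixed $\alpha$, these subspaces decrease strictly as $\delta$ increases, and their intersection is $\{0\}$. Since $\tau_tH^2=H^2$, we have
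$$S_sK_{\alpha,\delta}=K_{\alpha,\delta+s},\qquad \tau_tK_{\alpha,\delta}=K_{\alpha,\delta+2\alpha t}. \tag{2.5}$$

**Theorem 2.3** (Katavolos–Power). *The subspaces that are invariant for both $(S_s)$ and $(\tau_t)$ are precisely the $L^2(a,\infty)$ with $a\in[-\infty,\infty]$, and the $K_{\alpha,\delta}$ with $\alpha\ge0$ and $\delta\in\mathbf R$.*

**Proof.** The subspaces $L^2(a,\infty)$ are plainly invariant, and the others are invariant by (2.5).

Conversely, let $K$ be invariant for both groups. By (2.4) with $\alpha=-1/2$, it is also invariant for
$$e^{it(X-D)}=e^{-it^2/2}S_t\tau_t.$$
Now $-D=\mathcal FX\mathcal F^*$ and $X-D=C_{-1/2}(-D)C_{-1/2}^*$, so Lemma 2.1 applies to each of $X$, $-D$ and $X-D$. Let $\varphi_1,\varphi_2,\varphi_3$ be the corresponding functionals, restricted to $\mathscr S$. By (2.1) we have $q_X+q_{-D}=q_{X-D}$ on $\mathscr S$; that is,
$$|\varphi_1(f)|^2+|\varphi_2(f)|^2=|\varphi_3(f)|^2\qquad(f\in\mathscr S). \tag{2.6}$$
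Hence $\varphi_1$ vanishes on the kernel of $\varphi_3$, and $\varphi_1=c\varphi_3$ for some constant $c$ with $|c|\le1$. Putting $\lambda=|c|^2\in[0,1]$, we obtain
$$q_{(1-\lambda)X+\lambda D}=q_X-\lambda q_{X-D}=0\qquad\text{on }\mathscr S. \tag{2.7}$$

If $\lambda=0$, let $L=X$. Otherwise let $L=D+2\alpha X$, where $\alpha=(1-\lambda)/(2\lambda)\ge0$. In both cases $q_L=0$ on $\mathscr S$, and $e^{itL}$ preserves $\mathscr S$. Therefore
$$\frac d{dt}\|Pe^{itL}f\|^2=q_L(e^{itL}f)=0\qquad(f\in\mathscr S,\ t\in\mathbf R).$$
By density, $\|Pe^{itL}f\|=\|Pf\|$ for all $f\in L^2$. For $f\in K$ this says that $e^{itL}f\in K$, so $K$ is doubly invariant for $(e^{itL})$.

When $L=X$, Lemma 2.2 gives $K=L^2(a,\infty)$. When $L=D+2\alpha X$, the subspace $C_\alpha^*K$ is doubly invariant for $(\tau_t)$ by (2.4), and is invariant for $(S_s)$. By (1.1), Lemma 2.2 applies to $\mathcal FC_\alpha^*K$, which therefore equals $L^2(\delta,\infty)$ for some $\delta\in[-\infty,\infty]$. So $K$ is $K_{\alpha,\delta}$ if $\delta$ is finite, and is $\{0\}$ or $L^2$ if not. $\square$

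## 3. The soft edge and the Airy projection

Let $M$ be multiplication by $e^{ix^3/3}$. The operator $M$ preserves $C_c^\infty(\mathbf R)$, which is a core for $D$, and on that space $MDM^*=D-X^2$. Hence $D-X^2$ is essentially self-adjoint there, and
$$U_t=e^{-it(D-X^2)}=M\tau_tM^*. \tag{3.1}$$
The following is Blower's soft-edge theorem [1, Theorem 5.4].

**Theorem 3.1.** *(i) The groups $(S_s,U_t)$ form a Weyl pair.*

*(ii) For $\alpha\ge0$ and $\delta\in\mathbf R$, the subspace*
$$\mathcal T_{\alpha,\delta}=e^{ix^3/3-i\alpha x^2+i\delta x}H^2$$
*is simply invariant for $(S_s)$ and invariant for $(U_t)$. It is simply invariant for $(U_t)$ when $\alpha>0$, and doubly invariant for $(U_t)$ when $\alpha=0$.*

*(iii) Conversely, every non-zero subspace that is simply invariant for $(S_s)$ and invariant for $(U_t)$ equals $\mathcal T_{\alpha,\delta}$ for some $\alpha\ge0$ and $\delta\in\mathbf R$.*

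**Proof.** Since $M$ commutes with $S_s$, conjugation by $M$ carries the pair $(S_s,\tau_t)$ to $(S_s,U_t)$. This proves (i). As $\mathcal T_{\alpha,\delta}=MK_{\alpha,\delta}$, part (ii) follows from (2.5).

Let $\mathcal T$ be as in (iii). Then $M^*\mathcal T$ is one of the subspaces listed in Theorem 2.3. It is not $L^2(a,\infty)$, because a non-zero subspace that is fixed by every $S_s$ is not simply invariant for $(S_s)$. Hence $M^*\mathcal T=K_{\alpha,\delta}$ with $\alpha\ge0$. $\square$

**Remark.** The printed statement of [1, Theorem 5.4] calls $\mathcal T_{\alpha,\delta}$ simply invariant for $(U_t)$ even when $\alpha=0$. For that value the word must be read as "invariant", as in the abstract of [1]. Part (iii) assumes only invariance for $(U_t)$, and so covers both readings.

The Airy projection is $W=e^{iD^3/3}P_-e^{-iD^3/3}$. By (1.1),
$$\mathcal F^*S_s\mathcal F=e^{isD},\qquad \mathcal F^*U_t\mathcal F=e^{it(D^2+X)}.$$

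**Corollary 3.2.** *A non-zero subspace is simply invariant for $(e^{isD})$ and invariant for $(e^{it(D^2+X)})$ if and only if it equals $\tau_cS_\alpha WL^2$ for some $\alpha\ge0$ and $c\in\mathbf R$. It is simply invariant for the second group when $\alpha>0$, and doubly invariant when $\alpha=0$.*

**Proof.** We have $\mathcal FWL^2=M\mathcal FL^2(-\infty,0)=MH^2$. By (1.1),
$$\mathcal F\tau_cS_\alpha WL^2=e^{-icx}e^{i(x-\alpha)^3/3}H^2=\mathcal T_{\alpha,\alpha^2-c},$$
and Theorem 3.1 applies. $\square$

This is [1, Corollary 5.5], with $S_\alpha$ in place of the Schrödinger operator printed there. The change is needed because the Schrödinger group fixes $WL^2$.

**Remark.** For $K=WL^2$, Lemma 2.1 takes a familiar form. Let $f\in\mathscr S$ and $h=e^{-iD^3/3}f$. Then $\|We^{isD}f\|^2=\int_{-\infty}^s|h|^2\,dx$, and so
$$q_D(f)=|h(0)|^2=\Big|\int_{-\infty}^\infty\mathrm{Ai}(x)f(x)\,dx\Big|^2.$$
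This is the identity $(\partial_x+\partial_y)W(x,y)=-\mathrm{Ai}(x)\mathrm{Ai}(y)$ of Tracy and Widom [9], written as an identity of quadratic forms.

## 4. The hard edge and the Bessel projections

Fix $\nu>-1/2$. We use Hankel's theorem [8, Chapter VIII]: the transform
$$\mathcal H_\nu g(r)=\int_0^\infty J_\nu(r\rho)g(\rho)\,\rho\,d\rho$$
extends from $C_c(0,\infty)$ to a self-adjoint unitary operator on $L^2((0,\infty),r\,dr)$.

Let $k(\xi)=e^{-\xi}J_\nu(e^{-\xi})$, and let $G_\ell$ be the operator with kernel $k(\ell+\xi+\eta)$. The unitary substitution $f(\xi)=rg(r)$, where $r=e^{-\xi}$, carries $\mathcal H_\nu$ to $G_0$. From the form of the kernel we then have
$$G_\ell\tau_t=\tau_{-t}G_\ell=G_{\ell+t},\qquad G_\ell^*=G_\ell,\qquad G_\ell^2=I. \tag{4.1}$$
The Bessel projections are $Q_\ell=G_\ell P_+G_\ell$. We also introduce the differential operator
$$T_0f=-(e^{2\xi}f')'+(\nu^2-1)e^{2\xi}f\qquad(f\in C_c^\infty(\mathbf R)).$$

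**Lemma 4.1.** *The operator $T=G_0e^{-2X}G_0$ is a positive self-adjoint extension of $T_0$, and the unitary group $V_s=e^{-is\ell}T^{-is/2}$ satisfies $V_s=G_\ell S_sG_\ell$.*

**Proof.** Under the substitution above, $T_0$ becomes $g\mapsto-g''-g'/r+\nu^2g/r^2$. By Bessel's equation, this differential expression multiplies the function $\xi\mapsto k(\xi+\eta)$ by $e^{-2\eta}$. Integration by parts gives $G_0T_0f=e^{-2X}G_0f$ for $f\in C_c^\infty(\mathbf R)$, so $T$ extends $T_0$. Finally,
$$G_\ell S_sG_\ell=G_0\tau_\ell S_s\tau_{-\ell}G_0=e^{-is\ell}G_0S_sG_0=e^{-is\ell}T^{-is/2}.\qquad\square$$

**Remark.** In [1, Theorem 4.4(i)], $T_0$ is said to be essentially self-adjoint. Since $T_0\ge0$, this holds exactly when $T_0^*+I$ is injective, that is, when the modified Bessel equation of order $\nu$ has no non-zero solution in $L^2(r\,dr)$. The condition for that is $\nu\ge1$. For smaller $\nu$ one must specify the extension, and $T$ is the one whose spectral resolution is used in [1].

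**Theorem 4.2.** *(i) The groups $(V_s,\tau_{-t})$ form a Weyl pair.*

*(ii) Each $Q_aL^2$, with $a\in\mathbf R$, is doubly invariant for $(V_s)$ and simply invariant for $(\tau_{-t})$. Conversely, every subspace other than $\{0\}$ and $L^2$ that is doubly invariant for $(V_s)$ and invariant for $(\tau_{-t})$ has this form.*

*(iii) The remaining non-trivial subspaces that are invariant for both groups are the $G_\ell K_{\alpha,\delta}$ with $\alpha\ge0$ and $\delta\in\mathbf R$.*

**Proof.** By (4.1) and Lemma 4.1, conjugation by $G_\ell$ carries $(S_s,\tau_t)$ to $(V_s,\tau_{-t})$, which proves (i). Moreover,
$$G_\ell L^2(a,\infty)=G_\ell\tau_aL^2(0,\infty)=G_{\ell+a}L^2(0,\infty)=Q_{\ell+a}L^2.$$
The subspace $L^2(a,\infty)$ is doubly invariant for $(S_s)$ and simply invariant for $(\tau_t)$. So (ii) follows from Lemma 2.2, and (iii) from Theorem 2.3. $\square$

Parts (i) and (ii) are [1, Theorem 4.4(ii) and (iii)], with the Weyl relation given the sign that is derived in the proof there.

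## References

[1] G. Blower, Operators associated with soft and hard spectral edges from unitary ensembles, arXiv:math/0605010 (2006). Theorem numbers refer to the version dated 27 April 2006.

[2] P. R. Halmos, Shifts on Hilbert spaces, *J. Reine Angew. Math.* 208 (1961), 102–112.

[3] H. Helson, *Lectures on Invariant Subspaces*, Academic Press, New York, 1964.

[4] E. Kastis, The parabolic algebra on $L^p$ spaces, arXiv:1603.03426 (2016).

[5] E. Kastis and S. C. Power, The parabolic algebra revisited, arXiv:2006.00307 (2020).

[6] A. Katavolos and S. C. Power, The Fourier binest algebra, *Math. Proc. Cambridge Philos. Soc.* 122 (1997), 525–539.

[7] P. D. Lax and R. S. Phillips, *Scattering Theory*, Academic Press, New York, 1967.

[8] E. C. Titchmarsh, *Introduction to the Theory of Fourier Integrals*, 2nd ed., Clarendon Press, Oxford, 1948.

[9] C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994), 151–174.

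[10] C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, *Comm. Math. Phys.* 161 (1994), 289–309.
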